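\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\NSf}{\operatorname{NS_{\mathrm f}}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Exp}{\operatorname{Exp}}
\newcommand{\Fl}{\operatorname{Fl}}
\newcommand{\IC}{\operatorname{IC}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathcal P}
\newcommand{\LL}{\mathbb L}
\newcommand{\DD}{\mathbb D}
\newcommand{\HH}{\mathbb H}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\kk}{\mathbf k}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
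\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title[Perverse Hodge numbers on Enriques surfaces]{Perverse Hodge numbers of
moduli of stable sheaves on Enriques surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Oberdieck's conjecture on the perverse Hodge numbers of moduli spaces
of 1-dimensional stable sheaves on a generic Enriques surface, for all
primitive curve classes. We also describe all summands in the decomposition
theorem for the support map, including those over non-reduced curves.
\end{abstract}

\maketitle

\section{Introduction}

The topology of the moduli spaces of stable sheaves on an Enriques surface
depends strongly on the parity of the rank. In odd rank, Yoshioka \cite{Y1}
proved that the Hodge numbers are those of Hilbert schemes of points. In even
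rank, the work of Kim \cite{Kim}, Hauzer \cite{Ha}, Nuer \cite{N} and Yoshioka
\cite{Y2} settled the non-emptiness and reduced the Hodge polynomial to rank 2.
In rank 0 one finds the relative compactified Jacobians of linear systems,
which are the odd-dimensional Calabi--Yau manifolds of Sacc\`a \cite{Sa}.
Oberdieck \cite{O} conjectured that the Hodge polynomials in all ranks together
determine a much finer invariant of these manifolds, the perverse filtration.
We prove this for primitive classes.

Let $X$ be an Enriques surface over $\CC$ with K3 cover
$\varpi:\widetilde X\to X$. We assume throughout that $X$ is \emph{generic},
that is, $\Pic(\widetilde X)=\varpi^*\Pic(X)$. Let $L$ be an effective divisor
whose numerical class is primitive, and put $(L^2)=2d$. The moduli space $M(L)$
of 1-dimensional stable sheaves $F$ with $\det F=L$ and $\chi(F)=1$ is smooth
and projective of dimension $2d+1$. For the support map
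$\rho:M(L)\to|L|\cong\mathbb P^d$ we set
$\PP^i:={}^p\mathcal H^i(R\rho_*\QQ[2d+1])$ and
\begin{align*}
\Pi(L)&:=\sum_{i,j,a,b}(-1)^{i+j}h^{a,b}\bigl(H^j(|L|,\PP^i)\bigr)\,
\tau^{a-b}u^jp^i,\\
b(L)&:=-\Pi(L)|_{p=u}
=u^{-2d-1}\sum_{a,b}(-1)^{a+b}h^{a,b}(M(L))\,\tau^{a-b}u^{a+b}.
\end{align*}
We put $\Delta:=u+u^{-1}-p-p^{-1}$. A factor containing signs $\pm$ stands for
the product over all choices of the signs.

\begin{thm}\label{thm:main}
The polynomials $\Pi(L)$ and $b(L)$ depend only on $d$. If we denote them by
$\Pi_d$ and $b_d$, then
\begin{align*}
\sum_{d\ge0}\Pi_dq^d={}&\Delta\prod_{m\ge1}\frac1{(1-q^m)^8}
\prod_{\substack{m\ge1\\ m\ \mathrm{odd}}}
\frac1{(1-q^m)^2(1-u^{\pm2}q^m)(1-u^{\pm1}p^{\pm1}q^m)}\\
&-\Bigl(\sum_{d\ge0}b_dq^d\Bigr)\prod_{m\ge1}
\frac{(1-q^{2m})^2(1-u^{\pm2}q^{2m})}{1-u^{\pm1}p^{\pm1}q^{2m}}.
\end{align*}
\end{thm}

For $\tau=1$ this is \cite[Conj.\ 1]{O} for primitive classes. The conjecture
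is also stated for odd multiples of primitive classes, and we do not treat
those. The second term does not contribute to $\PP^i$ if $|i|>d/2$, so in this
range the first product gives a closed formula. In particular the asymptotic
formula of \cite[Prop.\ 1.1]{O} holds unconditionally for primitive classes.

We can also write down the sheaves $\PP^i$ themselves. For a divisor
$C=\sum_jm_j\Gamma_j$ with integral components $\Gamma_j$, take the quiver with
a vertex for each $\Gamma_j$, with $p_a(\Gamma_j)$ loops at this vertex, and
with $(\Gamma_j,\Gamma_k)$ arrows joining two distinct vertices. Let $A_C(q)$
be its Kac polynomial for the dimension vector $(m_j)$, that is, the number of
absolutely indecomposable representations over $\mathbb F_q$.

Let $\mathcal S$ be the finite set of closures in $|L|$ of the families of
divisors
\[
C=m_0\Gamma_0+m_1\Gamma_1+\dots+m_k\Gamma_k\qquad(k\ge0),
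\]
where the $\Gamma_j$ are distinct smooth connected curves, each moving in its
complete linear system, and $\Gamma_1,\dots,\Gamma_k$ are fibers of elliptic
fibrations (not necessarily the same one). For $S\in\mathcal S$, let
$g_S:=\sum_jg(\Gamma_j)$ and let $\HH_S$ be the local system
$\bigoplus_jH^1(\Gamma_j,\QQ)$ on a dense open subset of $S$.

\begin{thm}\label{thm:support}
There are local systems $\mathbb V_S$ with finite monodromy such that, for all
$i$,
\[
\PP^i\cong\bigoplus_{S\in\mathcal S}
\IC_S\bigl(\mathbb V_S\otimes\textstyle\bigwedge^{g_S+i}\HH_S\bigr)(g_S-d-1).
\]
The rank of $\mathbb V_S$ is the coefficient of $q^{g_S}$ in $A_C(q)$.
\end{thm}

For example, let $f_0,f_1$ be half-fibers with $(f_0,f_1)=1$ and let
$L=f_0+2f_1$. Along the line $f_0+|2f_1|$ we have $A_C=q^2(q+1)$, so this line
is a support. Thus the map $\rho$ does not have full support in general.

Let us compare the proof with earlier work. Oberdieck was led to his formula by
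combining Toda's wall-crossing formula \cite{T1} with the conjectural refined
correspondence between Gopakumar--Vafa invariants and stable pairs. This
correspondence is a Macdonald formula for families of curves. It was proved for
integral curves by Maulik--Yun \cite{MY} and Migliorini--Shende \cite{MS}, and
for reduced curves, in sufficiently versal families, by
Migliorini--Shende--Viviani \cite{MSV}. Recently Zhao \cite{Zh} proved it for
del Pezzo surfaces. None of these results covers $|L|$, which in general
contains non-reduced curves. Summands as in Theorem \ref{thm:support} go back to
Ng\^o \cite{Ngo}. For Hitchin systems, extra supports among reduced curves were
found in \cite{CHM}.

We prove the Macdonald formula for $|L|$ (Theorem \ref{thm:Macdonald}) without
knowing the supports beforehand. The stable pair series $Z$ of the total space
of $K_X$ is written as a sum over flags of rank one sheaves on $X$. Counting
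sheaves of positive rank expresses $Z$ through Hodge polynomials, as in
\cite{KY}, \cite{T1}, \cite{O}. Counting sheaves of rank 0 gives a functional
equation, as in \cite{Br}. The main new step is a bound for the weights of
$\log Z$ at an arbitrary curve (Proposition \ref{prop:weight}). Together with
Verdier self-duality, it forces purity by an argument in the style of Kazhdan
and Lusztig \cite{KL}.

Donaldson--Thomas theory is needed only for the self-duality, and we put this
part in the Appendix.

\section{Proof of Theorem \ref{thm:main}}

\subsection{Notation and preliminaries}

We set $\NSf(X):=\NS(X)/\mathbb ZK_X$ and let $\beta\in\NSf(X)$ be the class of
$L$. The Euler form of $X$ is symmetric. As in \cite{Y2}, we write the Mukai
vector of a sheaf $E$ as $v=(r,\gamma,-\frac s2)$, so that
\[
\chi(E)=\tfrac{r-s}2,\qquad-\ch_2(E)=\tfrac{r+s}2,\qquad
\langle v^2\rangle=-\chi(E,E)=(\gamma^2)+rs.
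\]
Let $B_\gamma$ be the scheme of effective divisors of class $\gamma$, and
$B:=\coprod_\gamma B_\gamma$. Thus $B_\beta=|L|\sqcup|L+K_X|$. We set
$M_\beta:=M(L)\sqcup M(L+K_X)$ and define $\PP^i$ on all of $B_\beta$.

Since $X$ is generic, $\varpi_*\Pic(\widetilde X)$ maps into $2\NSf(X)$. An
integral curve is called \emph{split} if $K_X$ is trivial on its normalization.
Such a curve lifts to $\widetilde X$, so its class is divisible by 2. In
particular $X$ is unnodal. A stable sheaf with $E\cong E(K_X)$ is a direct image
from $\widetilde X$. Hence $\Ext^2(E,E)=0$ for every stable $E$ with $c_1(E)$
primitive.

\begin{lem}\label{lem:Severi}
Let $S\subset B_\beta$ be an irreducible subvariety and $C$ a general member.
Let $g$ be the sum of the geometric genera of the components of
$C_{\mathrm{red}}$, and $c$ the number of non-split components. Then $c\ge1$ and
$\dim S\le g-c$.
\end{lem}

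\begin{proof}
We have $c\ge1$ since $\beta\notin2\NSf(X)$. An equigeneric family of integral
curves with general normalization $\nu:\widetilde\Gamma\to X$ has dimension at
most $h^0(\omega_{\widetilde\Gamma}\otimes\nu^*K_X^{-1})$ (see \cite{DS}). This
number is $g(\widetilde\Gamma)$ for a split curve and $g(\widetilde\Gamma)-1$
otherwise.
\end{proof}

For a variety $V$, let $R(V)$ be the Grothendieck group of mixed Hodge modules
\cite{Sai}, tensored with $\QQ$ and with a square root $u$ of
$\LL=[\QQ(-1)]$ adjoined. For a pure module $N$ of weight $w$ we set
$\overline N:=u^{-w}[N]$, and $R_0(V)$ denotes the $\QQ$-span of these classes.
Then
\begin{equation}\label{eq:R0}
R(V)=\bigoplus_{w\in\mathbb Z}u^wR_0(V).
\end{equation}
Verdier duality $\DD$ sends $u$ to $u^{-1}$, and it fixes $R_0(V)$ because pure
modules are polarizable.

A variety $f:W\to V$ has the class $[W]:=[f_!\QQ]$. A stack of finite type with
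affine stabilizers has a class in $R(V)\otimes\QQ(u)$. Let $e$ be the virtual
Hodge polynomial of compactly supported cohomology, where a class of type
$(a,b)$ counts as $\tau^{a-b}u^{a+b}$. The addition of divisors is a finite map.
It makes $R(B):=\prod_\gamma R(B_\gamma)$ a commutative ring, and $\DD$ is a
ring automorphism. A subscript $\beta$ denotes the component on $B_\beta$.

Let $\mathcal M_H^\alpha(v)$ be the stack of $\alpha$-twisted semi-stable
sheaves, with no condition on the determinant. For general $(H,\alpha)$, its
polynomial $e$ does not depend on $(H,\alpha)$ \cite[Prop.\ 2.3]{Y2}.

\begin{lem}\label{lem:mk}
Let $v=(r,\gamma,-\frac s2)$ with $r>0$ and $\gamma$ primitive, and let
$k=\langle v^2\rangle$. For general $(H,\alpha)$,
\[
m_k:=\tfrac12u^{-k-1}(u^2-1)\,e(\mathcal M_H^\alpha(v))
\]
depends only on $k$. It vanishes for $k<-1$, and
\begin{equation}\label{eq:Gottsche}
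\sum_{k\ \mathrm{odd}}m_kq^{k/2}
=q^{-1/2}\prod_{m\ge1}\frac1{(1-q^m)^{10}(1-u^{\pm2}q^m)}.
\end{equation}
\end{lem}

\begin{proof}
The moduli space is smooth of dimension $k+1$, and $k\equiv r\bmod2$. For odd
$r$, each of the two determinants contributes $e(X^{[(k+1)/2]})/(u^2-1)$ by
\cite[Thm.\ 4.6]{Y1}. Then \eqref{eq:Gottsche} is G\"ottsche's formula.

For even $r$, we may assume $r=2$ by \cite[Thm.\ 2.6]{Y2}. Twisting by line
bundles, we see that $e$ depends only on $k$ and on $\gamma\bmod2$. Moreover
$k\equiv(\gamma^2)\bmod4$. The monodromy group of Enriques surfaces acts on
$\NSf(X)/2$ as the full orthogonal group of the form $(\gamma^2)/2\bmod2$ (see
\cite{BP}). So it is transitive on the non-zero classes with given
$(\gamma^2)\bmod4$. Non-generic surfaces form countably many proper subvarieties
of the parameter space, so we can use paths of generic surfaces. Along such a
path the moduli spaces deform smoothly, because $\Ext^2(E,E)=0$.
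\end{proof}

\subsection{Chains of sheaves}

\begin{defn}\label{defn:Z}
For divisors $C_1\ge\dots\ge C_l>0$, let $\Fl^k(C_\bullet)$ be the scheme of
ideals $J_1,\dots,J_l\subset\OO_X$ of total colength $k$ such that
\[
\OO_X\subset J_l(C_l)\subset\dots\subset J_1(C_1).
\]
Letting $C_\bullet$ vary and mapping it to $\sum_iC_i\in B$, we set
\[
Z:=1+\sum_{l\ge1}\sum_{C_\bullet,\,k}(up)^{-\sum_i(C_i^2)/2}(p/u)^k\,
[\Fl^k(C_\bullet)].
\]
Each component of $Z$ lies in $R(B_\gamma)((p))$. We put
$G:=\Delta\cdot(\log Z)_\beta=\sum_nG_np^n$.
\end{defn}

In the Appendix we identify $Z$ with the stable pair series and prove the
following.

\begin{prop}\label{prop:dual}
We have $\DD G_n=G_n$ for all $n$.
\end{prop}

Let $\delta=1$ or $2$. A map to a pure sheaf of dimension $\delta$ is called
\emph{dense} if its cokernel has smaller dimension. A \emph{$\delta$-chain} is a
sequence of dense maps $\OO_X\to F_1\to\dots\to F_l$ ($l\ge0$), where the $F_i$
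are non-zero and pure of dimension $\delta$. A chain has no automorphisms. We
give a pure sheaf the weight
\[
w(F):=u^{\chi(F,F)-\chi(F)}\cdot
\begin{cases}p^{\chi(F)},&\delta=1,\\
x^{\rk F}p^{-\ch_2(F)}Q^{c_1(F)},&\delta=2.\end{cases}
\]
A sum over sheaves or chains means the class of the corresponding stack,
stratified so that the summand is constant. For $\delta=1$ we take the class
over $B$ by the support divisor, and for $\delta=2$ we apply $e$. For a class
$\mathcal C$ of pure sheaves we set
\[
N^-_{\mathcal C}:=\sum_{F\in\mathcal C}w(F),\quad
N^+_{\mathcal C}:=\sum_{F\in\mathcal C}\LL^{\chi(F)}w(F),\quad
A_{\mathcal C}:=\sum_{F\in\mathcal C}\LL^{h^0(F)}w(F).
\]
Let $Z_\delta$ be the sum of $\prod_iw(F_i)$ over all $\delta$-chains. We write
$e(Z):=\sum_\gamma e(Z_\gamma)Q^\gamma$.

\begin{lem}\label{lem:flags}
We have $Z_1=Z$ and $Z_2=Z'/(1-x)$, where $Z'|_{x=1}=e(Z)$.
\end{lem}

\begin{proof}
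In a 1-chain, the image of $\OO_X\to F_i$ is $\OO_{C_i}$ for a divisor $C_i$.
The duality $\mathcal Ext^1(-,\OO_X)$ of pure 1-dimensional sheaves exchanges
dense maps and injections. It sends $F_i$ to a subsheaf $J_i(C_i)/\OO_X$ of
$\OO_X(C_i)/\OO_X$. Thus 1-chains correspond to the flags of Definition
\ref{defn:Z}. If $J_i$ has colength $k_i$, then
$\chi(F_i)=k_i-(C_i^2)/2$ and
\[
w(F_i)=(up)^{-(C_i^2)/2}(p/u)^{k_i}.
\]
A 2-chain is an increasing sequence of rank one sheaves containing $\OO_X$. So
it consists of some copies of $\OO_X$ followed by such a flag. Finally
$w(\OO_X)=x$ and $w(J_i(C_i))=xQ^{C_i}w(F_i)$.
\end{proof}

The stack of extensions $0\to F'\to F\to F''\to0$ with fixed ends has class
\[
\LL^{\dim\Ext^1(F'',F')-\dim\Hom(F'',F')}
=\LL^{-\chi(F'',F')+\dim\Hom(F',F''(K_X))}.
\]
Therefore
\begin{equation}\label{eq:ext}
\sum_{\text{extensions}}w(F)=\LL^{\dim\Hom(F',F''(K_X))}\,w(F')w(F'').
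\end{equation}
In particular $N^\pm$ is multiplicative along Harder--Narasimhan filtrations.

\begin{lem}\label{lem:chain}
Assume that $\mathcal C$ is closed under extensions, pure quotients of dimension
$\delta$ and $\otimes K_X$, and that it contains all members of $\delta$-chains.
Then $A_{\mathcal C}=Z_\delta N^-_{\mathcal C}$.
\end{lem}

\begin{proof}
Let $E$ be $\OO_X$ or a member of a chain, and put
$A(E):=\sum_{F\in\mathcal C}\LL^{\dim\Hom(E,F)}w(F)$. Saturating the image of a
non-zero map $E\to F$, we get a dense map $E\to F'$ and an extension of some
$F''\in\mathcal C$ by $F'$. This construction is a bijection. By \eqref{eq:ext},
\[
A(E)=N^-_{\mathcal C}+\sum_{E\to F'\text{ dense}}w(F')A(F').
\]
We iterate this relation, starting from $E=\OO_X$.
\end{proof}

\subsection{Positive rank case}

We write $[n]_u:=(u^n-u^{-n})/(u-u^{-1})$. The next formula is a version of
Toda's formula (cf.\ \cite[Sect.\ 3.1]{O}). Lemma \ref{lem:chain} gives a short
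proof.

\begin{prop}\label{prop:Toda}
We have
\[
e\bigl((\log Z)_\beta\bigr)=2\sum_{\substack{r>0,\ s\ge0\\ r\equiv s\bmod2}}
\Bigl[\frac{r+s}2\Bigr]_u\,p^{(r-s)/2}\,m_{2d-rs}.
\]
\end{prop}

\begin{proof}
Fix an ample divisor $H$. Let $\mathcal T$ be the class of torsion free sheaves
with $\mu_{H,\min}>0$, and $\mathcal W$ the class of the sheaves
$\OO_X^{\oplus a}\oplus K_X^{\oplus b}$. Let $\mathcal T'$ consist of the $E'$
which fit in a sequence, necessarily unique,
\[
0\to E\to E'\to W\to0,\qquad E\in\mathcal T,\ W\in\mathcal W.
\]
A stable factor of $E\in\mathcal T$ has positive degree and satisfies
$(\gamma^2)+2rn-r^2\ge-2$, where $n=-\ch_2$. By the Hodge index theorem, $n$ is
bounded below on the members of $\mathcal T$ of given degree, and those with
given degree and given $n$ form a bounded family. So all series below are
defined, and we may put $x=1$ in the series attached to $\mathcal T$.

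The class $\mathcal W$ is closed under extensions and under torsion free
quotients of degree 0. A member of $\mathcal W$ is saturated in any
$\mu$-semi-stable sheaf of degree 0 containing it, since it is reflexive. It
follows that $\mathcal T'$ satisfies the assumptions of Lemma \ref{lem:chain}.
Hence
\[
A_{\mathcal T'}=\frac{Z'}{1-x}N^-_{\mathcal T}N^-_{\mathcal W},\qquad
A_{\mathcal W}=\frac{N^-_{\mathcal W}}{1-x},
\]
where the second equality is the degree 0 part of the first.

We now count the sections of $E'$ by their image in $H^0(W)$. A non-zero section
of $W$ is a split injection. So it lifts to $E'$ exactly on a subspace of
$\Ext^1(W,E)$ of codimension $h^1(E)$, and the lifts form an affine space of
dimension $h^0(E)$. Since $h^2(E)=0$, we get
\[
A_{\mathcal T'}=A_{\mathcal T}N^-_{\mathcal W}
+N^+_{\mathcal T}(A_{\mathcal W}-N^-_{\mathcal W}).
\]
Thus $Z'N^-_{\mathcal T}=(1-x)A_{\mathcal T}+xN^+_{\mathcal T}$, and at $x=1$
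we have $e(Z)=N^+_{\mathcal T}/N^-_{\mathcal T}$.

Only finitely many Mukai vectors affect the coefficient of $p^nQ^\beta$. Choose
$\alpha$ general for all of them, and factor $N^\pm_{\mathcal T}$ by the
$\alpha$-twisted Harder--Narasimhan filtration. A vector with $c_1=\beta$ is
primitive, so it is not a sum of vectors of semi-stable sheaves with the same
reduced twisted Hilbert polynomial. By Lemma \ref{lem:mk},
\[
e\bigl((\log Z)_\beta\bigr)=2\sum_{r>0,\ s\equiv r\bmod2}
\Bigl[\frac{r-s}2\Bigr]_u\,p^{(r+s)/2}\,m_{2d+rs}.
\]
The terms with $s>0$ cancel under the exchange of $r$ and $s$. In the others we
replace $s$ by $-s$.
\end{proof}

\subsection{Rank 0 case}

\begin{prop}\label{prop:rank0}
$G$ is a Laurent polynomial in $p$, it is invariant under $p\mapsto p^{-1}$,
and
\[
G|_{p=u}=-u^{-2d-1}[M_\beta]=\sum_i(-u)^i\,\overline{\PP^i}.
\]
\end{prop}

\begin{proof}
We keep only the finitely many classes $\gamma$ such that $\gamma$ and
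$\beta-\gamma$ are effective or zero. For $\alpha\in\NS(X)$, we use the slope
$\mu(F):=(\chi(F)-(\alpha,c_1(F)))/(H,c_1(F))$. An interval in a subscript
denotes the class of pure 1-dimensional sheaves whose Harder--Narasimhan slopes
lie in this interval.

A pure quotient of a member of a 1-chain contains some $\OO_C$ with finite
colength, so its slope is bounded below. Hence Lemma \ref{lem:chain} applies to
$[-b,\infty)$ for a large integer $b$. By boundedness, we may also assume that
$H^1$ vanishes on the class $(b,\infty)$. Then
\[
ZN^-_{[-b,\infty)}=A_{[-b,\infty)}=N^+_{(b,\infty)}A_{[-b,b]}.
\]
Let $\omega_n^\alpha$ be the coefficient of $p^n$ in the $\beta$-component of
the logarithm of $\sum u^{\chi(F,F)}p^{\chi(F)}$, the sum being over $0$ and the
semi-stable sheaves of slope $\mu(\beta,n)$. We obtain
\begin{equation}\label{eq:logZ}
(\log Z)_\beta=(\log A_{[-b,b]})_\beta
+\sum_{\mu(\beta,n)>b}\omega_n^\alpha(up)^n
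-\sum_{\mu(\beta,n)\ge-b}\omega_n^\alpha(p/u)^n.
\end{equation}
The first term is a Laurent polynomial. So for $n\gg0$ the coefficient of $p^n$
is $\omega_n^\alpha(u^n-u^{-n})$. Tensoring by $H$ shows that $\omega_n^\alpha$
is periodic in $n$. Since $Z$ is independent of $\alpha$, so is
$\omega_n^\alpha$.

Tensoring by a divisor $D$ with $(D,\beta)=1$ gives
$\omega_n^\alpha=\omega_{n+1}^{\alpha+D}$. Hence all $\omega_n^\alpha$ are equal
to
\[
\omega:=\omega_1^0=u^{-2d}[M_\beta]/(u^2-1).
\]
For $\alpha=0$ and $m=b(H,\beta)$, formula \eqref{eq:logZ} becomes
\[
(\log Z)_\beta=(\log A_{[-b,b]})_\beta
+\omega\left(\frac{(up)^{m+1}}{1-up}-\frac{(p/u)^{-m}}{1-p/u}\right).
\]
The last rational function is invariant under $p\mapsto p^{-1}$. So is
$A_{[-b,b]}$, because $\mathcal Ext^1(-,K_X)$ preserves the support divisor and
exchanges $h^0$ and $h^1$. We multiply by $\Delta=-(1-up)(1-p/u)/p$ and obtain
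the claims. The last equality holds because $\PP^i$ is pure of weight $2d+1+i$.
\end{proof}

\subsection{A bound of weights}

Fix an irreducible closed subvariety $S\subset B_\beta$ with function field
$\kk$. Let $R(\kk)$ be the limit of the groups $R(S^\circ)$ over the dense open
subsets $S^\circ\subset S$. It is a ring under the tensor product, spanned by
the elements $u^a[V]$ with $V$ a simple polarizable variation of Hodge
structure. Such an element has \emph{weight} $a+\operatorname{wt}(V)$ and
\emph{level} $\max\{|i-j|:V^{i,j}\ne0\}$.

Upper bounds for weights and levels add under products. They are preserved by
pull-back and direct image for finite field extensions. The class of a
$\kk$-variety of dimension $n$ has weights $\le2n$ and level $\le n$. We call a
series $\sum a_np^n\in R(\kk)((p))$ \emph{tempered} if the level of $a_n$ is at
most $\epsilon n+c$ for some $\epsilon<1$ and some $c$. Tempered series form a
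ring.

For a divisor $C$ on $X_\kk$, let $\HH$ be the first cohomology of the
normalization of $C_{\mathrm{red}}$, and let $2g$ be its rank. We set
\[
\ell_C:=\sum_{k=0}^{2g}(-1)^ku^{-k}\bigl[\textstyle\bigwedge^k\HH\bigr]p^{k-g}.
\]
Its coefficients have weight 0, and it is invariant under $p\mapsto p^{-1}$. It
is the product of the $\ell_\Gamma$ over the components $\Gamma$ of $C$.

\begin{lem}\label{lem:punctual}
Let $f\in\CC[[z,y]]$ have order $m>0$. The ideals of colength $k$ containing $f$
form a variety of dimension at most $(1-\frac1m)k$.
\end{lem}

\begin{proof}
We may assume that $f(0,y)$ has order $m$. Applying semicontinuity to the proper
family given by $f(\epsilon z,y)$, we reduce to $f=y^m$.

Put $I_j:=J\cap(y^j)$ for an ideal $J\ni y^m$. Then $I_j=I_{j+1}+\CC[[z]]e_j$
with $e_j\equiv z^{a_j}y^j\bmod y^{j+1}$, where $a_0\ge\dots\ge a_m=0$ and
$\sum a_j=k$. Given $I_{j+1}$, we need $ye_j\in I_{j+1}$. So $e_j\bmod I_{j+1}$
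is determined up to the kernel of $y$ on $(y^{j+1})/I_{j+1}$. This kernel has
the same dimension as the cokernel, namely $a_{j+1}$. The total is
$k-a_0\le k-k/m$.
\end{proof}

\begin{lem}\label{lem:Euler}
Let $C_1\ge\dots\ge C_l>0$ be divisors defined over a finite extension of
$\kk$. For a component $\Gamma$ of $C_1$, let $\lambda_i$ be its multiplicity in
$C_i$, with $\lambda_{l+1}=0$.
\begin{enumerate}
\item[(1)] We have $\dim\Fl^k(C_\bullet)\le k$. If $n_k$ is the number of
geometric components of dimension $k$, then
\[
\sum_kn_kz^k=\prod_\Gamma\prod_{i=1}^l
\prod_{a=1}^{\lambda_i-\lambda_{i+1}}\frac1{1-z^a},
\]
where $\Gamma$ runs over the geometric components of $C_1$.
\item[(2)] $\sum_k[\Fl^k(C_\bullet)](p/u)^k$ is the product of $\ell_{C_1}$ and
a tempered series.
\end{enumerate}
\end{lem}

\begin{proof}
Let $m$ bound the multiplicities of the points of $C_1$. Since
$J_i\supset\OO_X(-C_i)$, Lemma \ref{lem:punctual} shows that the flags of
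colength $k>0$ supported at a given point have dimension at most
$(1-\frac1m)k$, hence at most $k-1$.

On a dense open subset $\Gamma^\circ$ of each component $\Gamma$, choose \'etale
coordinates $(z,y)$ of $X$ with $\Gamma=\{y=0\}$, away from the other
components. Translation in $z$ identifies the flags supported at any point of
$\Gamma^\circ$ with a fixed complex variety $\Phi^k$.

A component of $\Phi^k$ of dimension $k-1$ has only one $J_i\ne\OO_X$. The
condition is then $y^{\lambda_i-\lambda_{i+1}}\in J_i$. The punctual Hilbert
scheme is irreducible of dimension $k-1$ \cite{Bri}. So such a component is the
whole punctual Hilbert scheme, and it occurs exactly when
$k\le\lambda_i-\lambda_{i+1}$. Stratifying $\Fl^k(C_\bullet)$ by the support,
we get (1).

The punctual Hilbert scheme is paved by affine spaces, so its level is 0. Hence
$[\Phi^k]$ has level at most $\min\{k-2,(1-\frac1m)k\}$ for $k\ge2$, and
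$[\Phi^1]$ is a positive integer. Put $t=p/u$ and write
$\sum_k[\Phi^k]t^k=\Exp(\sum_{k\ge1}\phi_kt^k)$, where $\Exp$ is the plethystic
exponential. The class $\phi_k-[\Phi^k]$ is a combination of products of Adams
operations $\prod_j\psi_{n_j}[\Phi^{k_j}]$ with $\sum n_jk_j=k$ and
$\sum n_j\ge2$. So $\phi_1=[\Phi^1]$, and for $k\ge2$ the class $\phi_k$
satisfies the same bound as $[\Phi^k]$.

The stratification by the support gives the Euler product (see \cite{GLM})
\[
\sum_k[\Fl^k(C_\bullet)]t^k=\zeta(t)\prod_\Gamma
\Exp\bigl([\Gamma^\circ]t\bigr)^{\phi_1}
\Exp\Bigl(\sum_{k\ge2}[\Gamma^\circ]\phi_kt^k\Bigr).
\]
Here $\zeta$ counts the flags supported on the finitely many remaining points.
It is tempered by the dimension bound. The last factor is tempered, since
$[\Gamma^\circ]\phi_k$ has level at most
\[
\min\{k-1,(1-\tfrac1m)k+1\}\le(1-\tfrac1{2m})k.
\]
Finally $\Exp([\Gamma^\circ]t)$ is $\ell_\Gamma$ times a series of level 0, and
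$\phi_1\ge1$. This proves (2).
\end{proof}

\begin{lem}\label{lem:divide}
Let $G'$ be a tempered series such that $\ell_CG'$ is a Laurent polynomial. Then
$G'$ is a Laurent polynomial.
\end{lem}

\begin{proof}
Take the Tannakian category generated by $\QQ(1)$, $\HH$ and the variations
occurring in $\ell_CG'$, on a smooth dense open subset of $S$. It contains all
variations occurring in $G'$. Let $\mathsf G$ be its group at a base point,
which is reductive. Let $h$ be the cocharacter such that $h(\tau)$ acts on
$V^{i,j}$ by $\tau^{i-j}$.

We first show that every semisimple $\mathsf g\in\mathsf G(\CC)$ commutes with a
conjugate of $h$. Parallel transport moves $h$ continuously among the
cocharacters of $\mathsf G$. So the monodromy group preserves the
$\mathsf G^0$-conjugacy class of $h$. A representation of
$\mathsf G/\mathsf G^0$ is a variation of type $(0,0)$, and its monodromy
invariants are $\mathsf G$-invariants. Hence the monodromy group meets every
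component of $\mathsf G$, and $\mathsf g$ preserves the class of $h$. By
\cite[Thm.\ 7.5]{St}, $\mathsf g$ normalizes a Borel subgroup of $\mathsf G^0$
and a maximal torus in it. Therefore it fixes the unique dominant conjugate of
$h$. We replace $h$ by this conjugate.

Now take the trace of $\mathsf g\,h(\tau)$, and send $u$ to either square root
of the trace on $\LL$. This ring homomorphism sends a class of level $\le n$ to
a Laurent polynomial of degree $\le n$ in $\tau$ and in $\tau^{-1}$. It sends
$\ell_C$ to
\[
p^{-g}\prod_{i=1}^g(1-a_i\tau p)(1-a_i'\tau^{-1}p),\qquad a_i,a_i'\in\CC^*.
\]
Since $G'$ is tempered, its image converges for $0<|p|\le|\tau|^{-1}$ over the
valued field $\CC((\tau^{-1}))$. So the image of $\ell_CG'$ is divisible by
$\prod_i(1-a_i\tau p)$. Over $\CC((\tau))$ we get the divisibility by
$\prod_i(1-a_i'\tau^{-1}p)$ in the same way.

Hence the image of $G'_n$ is zero whenever $n>\deg(\ell_CG')$. Put $\tau=1$.
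Virtual representations are determined by their characters on semisimple
elements, so $G'_n=0$.
\end{proof}

\begin{prop}\label{prop:weight}
Let $C$ be the divisor given by the generic point of $S$. Then
$G|_\kk=\ell_CG'$ for a Laurent polynomial $G'$, and $G'_n$ has weights at most
$1-g-|n|$. In particular every $G_n|_\kk$ has weights at most
$1-g\le-\dim S$.
\end{prop}

\begin{proof}
We expand $\log Z=\sum_{j\ge1}(-1)^{j-1}(Z-1)^j/j$. The ways of writing $C$ as
the sum of $j$ nested sequences $C_\bullet$ form a finite $\kk$-scheme. Each of
its points contributes the direct image of a product of $j$ series as in Lemma
\ref{lem:Euler}, with the monomial factors of Definition \ref{defn:Z}. Every
component of $C$ occurs in at least one of the $j$ sequences. By Lemma
\ref{lem:Euler} (2) and the projection formula, $G|_\kk=\ell_CG'$ with $G'$
tempered. By Proposition \ref{prop:rank0} and Lemma \ref{lem:divide}, $G'$ is a
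Laurent polynomial, and it is invariant under $p\mapsto p^{-1}$.

By Lemma \ref{lem:Euler} (1), the coefficient of $p^n$ in $(\log Z)|_\kk$ is a
combination of classes $u^{n-2k}[W]$ with $\dim W\le k$. So it has weights
$\le n$, and $G_n|_\kk$ has weights $\le n+1$. The series $\ell_C^{-1}$ starts
with $p^g$ and its coefficients have weight 0. Hence $G'_n$ has weights
$\le n+1-g$. The symmetry allows us to replace $n$ by $-|n|$. The last
inequality is Lemma \ref{lem:Severi}.
\end{proof}

\subsection{A Macdonald formula}

\begin{thm}\label{thm:Macdonald}
In $R(B_\beta)((p))$ we have
\[
(\log Z)_\beta=\frac{-p}{(1-up)(1-p/u)}\sum_i(-p)^i\,\overline{\PP^i}.
\]
\end{thm}

\begin{proof}
Let $N$ be a simple pure module of weight $w$. The stalk of $\mathcal H^jN$ has
weights $\le w+j$. By the support condition for intersection complexes, we get
the following for every irreducible closed $S$:
\begin{equation}\label{eq:stalk}
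\overline N|_\kk\text{ has }
\begin{cases}
\text{pure weight }-\dim S,&\text{if }N\text{ has support }S,\\
\text{weights }<-\dim S,&\text{otherwise.}
\end{cases}
\end{equation}
Write $G_n=\sum_wu^wG_n^w$ as in \eqref{eq:R0}. Assume that $G_n^w\ne0$ for some
$w>0$. Let $S$ be maximal among the supports of the simple modules occurring in
$\sum_{w>0}u^wG_n^w$. By \eqref{eq:stalk}, $G_n|_\kk$ has a non-zero part of
weight $>-\dim S$. This contradicts Proposition \ref{prop:weight}.

So $G_n^w=0$ for $w>0$. By Proposition \ref{prop:dual} we have
$G_n^w=G_n^{-w}$, and therefore $G_n\in R_0(B_\beta)$. Comparing the two sides
of $\sum_nu^nG_n=\sum_i(-u)^i\overline{\PP^i}$ in \eqref{eq:R0}, we get
$G_i=(-1)^i\overline{\PP^i}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:Macdonald}, $e(G)=\Pi(L)+\Pi(L+K_X)$. We claim that the two
terms are equal. If $d=0$, both moduli spaces are elliptic curves over a point.
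If $d>0$, then $L$ is ample and not numerically divisible by 2. By Knutsen
\cite{Kn}, $(X,L)$ and $(X,L+K_X)$ lie in the same irreducible component of the
moduli of polarized Enriques surfaces. We join them by a path of generic
surfaces. By the hard Lefschetz theorem for the $\PP^i$, the polynomial $\Pi$ is
determined by the ranks of the powers of $\rho^*c_1(\OO(1))$ on the spaces
$H^{a,b}(M(L))$. These ranks are constant along the path, which proves the
claim.

By Proposition \ref{prop:Toda}, $\Pi(L)$ depends only on $d$, and
\[
\sum_d\Pi_dq^d=\Delta\,\Theta_{\mathrm{odd}}\sum_{k\text{ odd}}m_kq^{k/2}
+\Delta\,\Theta_{\mathrm{even}}\sum_{k\text{ even}}m_kq^{k/2}.
\]
Here $\Theta$ is the sum of $[\frac{r+s}2]_u\,p^{(r-s)/2}q^{rs/2}$ over $r>0$
and $s\ge0$, both of the indicated parity. We use Kronecker's identity
\[
\Bigl(\sum_{a,b\ge0}-\sum_{a,b<0}\Bigr)\xi^a\eta^bq^{2ab}
=\frac{(q^2)_\infty^2(\xi\eta)_\infty(q^2/\xi\eta)_\infty}
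{(\xi)_\infty(q^2/\xi)_\infty(\eta)_\infty(q^2/\eta)_\infty},\qquad
(\xi)_\infty:=\prod_{n\ge0}(1-\xi q^{2n}).
\]
We take $(\xi,\eta)=(upq,uq/p)$ and $(up,u/p)$. In the second case the
coefficient of $q^0$ is read as a rational function of $p$. We get
\begin{align*}
\Theta_{\mathrm{odd}}&=q^{1/2}\prod_{m\ge1}
\frac{(1-q^{2m})^2(1-u^{\pm2}q^{2m})}{1-u^{\pm1}p^{\pm1}q^{2m-1}},\\
\Delta\,\Theta_{\mathrm{even}}&=-\prod_{m\ge1}
\frac{(1-q^{2m})^2(1-u^{\pm2}q^{2m})}{1-u^{\pm1}p^{\pm1}q^{2m}}.
\end{align*}
With \eqref{eq:Gottsche}, this is the asserted formula with $m_{2d}$ in place of
$b_d$. Putting $p=u$, we see that $m_{2d}=b_d$.
\end{proof}

\section{The supports}

We shall prove Theorem \ref{thm:support}. Let $S\subset|L|$ be any irreducible
closed subvariety, with $\kk$, $C$, $\HH$, $g$ as in Proposition
\ref{prop:weight}. Let $\IC_S(\mathbb W^i)$ be the sum of the simple summands of
$\PP^i$ with support $S$. By Theorem \ref{thm:Macdonald} and \eqref{eq:stalk},
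the part of $G_i|_\kk$ of weight $-\dim S$ is
\[
(-1)^{i+\dim S}u^{-2d-1-i}[\mathbb W^i].
\]
By Proposition \ref{prop:weight}, it vanishes unless $\dim S=g-1$.

Assume that $\dim S=g-1$. Only $G'_0$ can have a part of weight $1-g$, and we
write this part as $-u^{1-g}V$. Since $G|_\kk=\ell_CG'$, we get
\begin{equation}\label{eq:W}
[\mathbb W^i]=\LL^{d+1-g}\,V\,\bigl[\textstyle\bigwedge^{g+i}\HH\bigr].
\end{equation}
Taking $i=-g$, we see that $V$ is the class of a variation $\mathbb V_S$, and
that $-u^{1-g}V$ is the part of $G_{-g}|_\kk$ of weight $1-g$. The modules are
semisimple, so \eqref{eq:W} comes from an isomorphism.

\begin{lem}\label{lem:Kac}
$\mathbb V_S$ has type $(0,0)$ and finite monodromy. Its rank is the coefficient
of $q^g$ in $A_C(q)$.
\end{lem}

\begin{proof}
Let $Z^{\mathrm{top}}$ be obtained from $Z$ by keeping the part of weight $n$ in
the coefficient of $p^n$. It comes from the cohomology of degree $2k$ of
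$\Fl^k(C_\bullet)$, which up to a Tate twist is the permutation representation
on the components of dimension $k$. The part of $G_n|_\kk$ of weight $n+1$ is
the coefficient of $p^n$ in $(u-p^{-1})\log Z^{\mathrm{top}}$. This proves the
first claim.

For the rank, we pass to a general closed point $C=\sum_jm_j\Gamma_j$ of $S$.
Put $q:=(up)^{-1}$. By Lemma \ref{lem:Euler} (1), the ranks in
$Z^{\mathrm{top}}$ over the divisors supported on $C$ are given by
\[
\sum_{(\lambda^j)}q^{\sum_i(C_i^2)/2}\prod_j\Bigl(x_j^{|\lambda^j|}
\prod_i\prod_{a=1}^{\lambda^j_i-\lambda^j_{i+1}}\frac1{1-q^{-a}}\Bigr),
\qquad C_i=\sum_j\lambda_i^j\Gamma_j.
\]
Here each $\lambda^j$ runs over all partitions, and $x_j$ records the
multiplicity of $\Gamma_j$. We have $(\Gamma_j^2)/2=p_a(\Gamma_j)-1$. So by
Hua's formula \cite{Hua}, this sum is
$\Exp\bigl(\sum_{\mathbf n\ne0}A_{\mathbf n}(q)x^{\mathbf n}/(q-1)\bigr)$, where
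the $A_{\mathbf n}$ are the Kac polynomials of the quiver of $C$.

The vector $(m_j)$ is primitive because $\beta$ is. Hence its coefficient in the
ordinary logarithm is $A_C(q)/(q-1)$. Multiplying by $u-p^{-1}=u(1-q)$, we get
$-uA_C(q)$. The claim follows by taking the coefficient of $p^{-g}$.
\end{proof}

In large characteristic, adding scalars to the loops is a free action on the
isomorphism classes of representations, as one sees from the traces. So $A_C(q)$
is divisible by $q^{\sum_jp_a(\Gamma_j)}$. If $\mathbb V_S\ne0$, then
$g\ge\sum_jp_a(\Gamma_j)$ by Lemma \ref{lem:Kac}, and all $\Gamma_j$ are smooth.
By Lemma \ref{lem:Severi}, exactly one of them is non-split.

The inverse image of a smooth split curve in $\widetilde X$ is a disjoint union
of two curves. They are numerically equivalent, since $X$ is generic. So a
smooth split curve has square 0, and it is a fiber of an elliptic fibration.
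Thus $S$ lies in a member of $\mathcal S$ with $g_S=g$. Every member of
$\mathcal S$ has dimension $g_S-1$, so $S\in\mathcal S$. Theorem
\ref{thm:support} now follows from \eqref{eq:W} and Lemma \ref{lem:Kac}.
\qed

\section{Appendix}

Here we prove Proposition \ref{prop:dual}. Let $Y$ be the total space of $K_X$.
A stable pair on $Y$ is a triple $(F,\theta,s)$, where $F$ is a pure
1-dimensional sheaf on $X$, $\theta\in\Hom(F,F(K_X))$, and $s\in H^0(F)$
generates $F$ under $\theta$ outside finitely many points. Let
$P=\coprod_nP_n$ be their moduli scheme, with $n=\chi(F)$, and let $\pi:P\to B$
be the support divisor of $F$.

The torus $T=\CC^*$ acts on $P$ by scaling $\theta$, and $\pi$ is invariant. The
scheme $P$ is open in the stable pair space of $\mathbb P(\OO_X\oplus K_X)$,
whose components are projective with a linearized action. Hence $P$ is covered
by invariant affine open subsets. Every point has a limit as $t\to0$. The limit
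as $t\to\infty$ exists exactly on the set $P^0$ of pairs supported on the zero
section. The components of $P^T$ are projective. Its points are the 1-chains,
with $F=\bigoplus_iF_i((1-i)K_X)$.

Let $\mathfrak P$ be the quasi-smooth derived stack of pairs $(F,s)$ on $X$. By
Toda \cite[Sect.\ 4.1]{T2}, $P$ is open in the truncation of
$T^*[-1]\mathfrak P$. The covector at $(F,\theta,s)$ is the pull-back of
$\theta\in\Ext^2(F,F)^\vee$. So $P$ is an oriented d-critical scheme
\cite{BBBJ}, \cite[Sect.\ 2]{Ki}. Explicitly, if a smooth chart of $\mathfrak P$
is the zero locus of a section $\kappa$ of a vector bundle $V$, then over this
chart we have the critical locus of $W=\langle\xi,\kappa\rangle$ on $V^\vee$,
oriented by $K_{V^\vee}$.

By \cite[Thm.\ 6.9]{BBDJS}, there is a monodromic mixed Hodge module $\varphi$
on $P$ whose restriction to any critical chart
$R=\operatorname{Crit}(f)\subset U$ is
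\[
\phi_f\QQ_U\otimes\LL^{-\dim U/2}\otimes\Lambda.
\]
Here $\phi_f\QQ_U\otimes\LL^{-\dim U/2}$ is self-dual, and $\Lambda$ is the rank
one local system of the double cover comparing the orientation with $K_U$. We
follow the conventions of \cite[Sect.\ 2]{DM}. We embed $R(-)$ in the rational
Grothendieck group of monodromic modules by $u\mapsto[\LL^{1/2}]$.

Equalities in these groups can be checked on a Zariski open cover. If the double
cover of $\Lambda$ splits at every scheme-theoretic point, then $\Lambda$ is
trivial on the strata of a stratification, and tensoring by $\Lambda$ acts as
the identity. For a quadratic form over an extension field of $\CC$, let $\disc$
be the discriminant of its non-degenerate quotient modulo squares. It is trivial
if the space is the sum of two isotropic subspaces.

\begin{lem}\label{lem:dcrit}
\begin{enumerate}
\item[(1)] Let an affine open subset of $P$ be embedded in a smooth $U$ with
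ideal $I$. The d-critical structure is $\tr(\theta\circ\mathrm{ob})\in I/I^2$,
where $\mathrm{ob}$ is the obstruction to extending the family $F$ over
$\OO_U/I^2$.
\item[(2)] At a scheme-theoretic point $x=(F,\theta,s)$ of a critical chart, the
double cover of $\Lambda$ is given by $\disc(\Hess_xf)\disc(q_\theta)$, where
$q_\theta(a):=\tr(\theta\circ a\circ a)$ on $\Ext^1(F,F)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) is the formula $W=\langle\xi,\kappa\rangle$, since the value of $\kappa$ on
a lift to a square-zero extension represents the obstruction.

(2) The double covers of two charts differ by the discriminants of the two
Hessians, and this comparison is compatible with smooth pull-back
\cite[Thm.\ 2.28, Prop.\ 2.30]{J}. The stack $\mathfrak P$ is locally a quotient
by $GL_N$, so $x$ lifts to a chart $V^\vee$ with the same residue field. There
the double cover is trivial.

The Hessian of $W$ is the sum of a hyperbolic form and the form
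$\langle\xi,d^2\kappa\rangle$ on $\ker d\kappa$. Up to a constant, the latter is
the pull-back of $q_\theta$ along the surjection from $\ker d\kappa$ to the
kernel of $\Ext^1(F,F)\to H^1(F)$. Let $C\subset Y$ be the support curve of the
pair. The image of $H^1(\OO_C)$ in $\Ext^1(F,F)$ commutes with $\theta$, so it
lies in the radical of $q_\theta$. It surjects onto $H^1(F)$, because
$\OO_C\to F$ has finite cokernel. Hence $\disc(\Hess W)=\disc(q_\theta)$.
\end{proof}

Let $P^+$ and $P^-$ be the attracting schemes for $t\to0$ and $t\to\infty$. Let
$h^\pm$ be the pull-back to $P^\pm$, followed by the direct image with compact
supports to $P^T$. The next lemma is a variant of the hyperbolic localization of
\cite{De}, for an action which scales the potential.

\begin{lem}\label{lem:hyperbolic}
On the component of $P^T$ containing a chain $(F_i)$, we have
\[
h^+[\varphi]=\prod_iu^{\chi(F_i,F_i)-\chi(F_i)}\,[\QQ],\qquad
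h^-[\varphi]=\DD h^+[\varphi].
\]
\end{lem}

\begin{proof}
By Lemma \ref{lem:dcrit} (1), $T$ scales the d-critical structure with weight
one. By \cite[Prop.\ 2.43]{J}, $P$ is covered by equivariant critical charts
$R\subset U$ with $f(tz)=tf(z)$. A point whose limit lies in $R$ belongs to $R$,
so we can compute $h^\pm$ in such a chart.

On $R^\pm$ the local system $\Lambda$ is pulled back from $R^T$. At a fixed
point, $\Hess f$ and $q_\theta$ pair the weights $k$ and $1-k$, so both
discriminants are trivial. By Lemma \ref{lem:dcrit} (2), we may ignore
$\Lambda$.

Let $i$ and $j$ be the inclusions of $f^{-1}(0)$ and of its complement in $U$.
Let $\mathcal K_\lambda$ be the rank one local system on $\CC^*$ with monodromy
$\lambda$. Braden's theorem \cite{Bra} says that, on weakly equivariant
complexes, $h^+$ is isomorphic to the $!$-restriction to $U^-$ followed by the
ordinary direct image. Since $f$ vanishes on $U^-$, we get
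$h^+j_*f^*\mathcal K_\lambda=0$.

Up to a shift, $i^*j_*f^*\mathcal K_\lambda$ is the cone of the nilpotent
monodromy operator on the corresponding generalized eigenpart $\psi_\lambda$ of
the nearby cycles. In particular Braden's isomorphism holds for $\psi_\lambda$,
and hence for $\phi_f\QQ_U$. This gives $h^-[\varphi]=\DD h^+[\varphi]$.

Over $U^T$ we have $U^+\setminus f^{-1}(0)\cong(U^+\cap f^{-1}(1))\times\CC^*$.
For $\lambda\ne1$ it follows that $h^+j_!f^*\mathcal K_\lambda=0$, and so
$h^+\psi_\lambda=0$. For $\lambda=1$ it follows that
\[
(1-\LL)h^+[\psi_1]=h^+[i_*i^*j_*\QQ]=-h^+[j_!\QQ]
=(1-\LL)[U^+\cap f^{-1}(1)].
\]
Thus $h^+[\phi_f\QQ_U]=[U^+\cap f^{-1}(0)]-[U^+\cap f^{-1}(1)]$.

The fibers of $U^+\to U^T$ are affine spaces with positive weights. On each of
them $f$ is a linear form in the coordinates of weight one, and this form
vanishes exactly over $R^T$. Hence
\[
h^+[\varphi]=u^{\ind T_xU}[\QQ_{R^T}],\qquad
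\ind V:=\dim V_{>0}-\dim V_{\le0}.
\]

It remains to compute the index. Let $\mathfrak t$ be the character of weight
one, so that $\ind(V^\vee\otimes\mathfrak t)=-\ind V$. The Hessian shows that
$\ind T_xU=\ind T_xP$. The tangent complex of $T^*[-1]\mathfrak P$ at $x$ has
class
\[
T_xP-(T_xP)^\vee\otimes\mathfrak t=\mathbb T-\mathbb T^\vee\otimes\mathfrak t,
\qquad\mathbb T:=R\Gamma(F)-R\Hom(F,F).
\]
So $\ind T_xP=\ind\mathbb T$. The summand $F_i$ has weight $1-i$, and therefore
$R\Gamma(F)$ contributes $-\chi(F)$. For $i\ne j$, the terms $R\Hom(F_i,F_j)$
and $R\Hom(F_j,F_i)$ have opposite weights and equal Euler characteristics, so
they cancel. The diagonal terms contribute $\sum_i\chi(F_i,F_i)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:dual}]
The maps $P^+\to P$ and $P^-\to P^0$ are bijective, and $\pi$ is proper on each
component of $P^T$. By Lemmas \ref{lem:hyperbolic} and \ref{lem:flags},
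\begin{equation}\label{eq:PT}
\sum_np^n\pi_![\varphi|_{P_n}]=Z,\qquad
\sum_np^n\pi_![\varphi|_{P_n\cap P^0}]=\DD Z.
\end{equation}
In particular $Z$ is the stable pair series of $Y$.

Since $2K_X=0$, the square of the fiber coordinate is a function on $Y$. So a
connected compact curve in $Y$ either lies in the zero section or is disjoint
from it. Let $P^\times$ be the set of pairs whose support is disjoint from the
zero section. The direct sum is an \'etale map $\sigma$ from the open subset of
$P\times P$ of pairs with disjoint supports to $P$. It restricts to a bijection
$P^0\times P^\times\to P$.

By Lemma \ref{lem:dcrit} (1), $\sigma$ pulls the d-critical structure back to
the sum of the two structures. The form $q_{\theta_1\oplus\theta_2}$ is the
orthogonal sum of $q_{\theta_1}$, $q_{\theta_2}$ and a form on
$\Ext^1(F_1,F_2)\oplus\Ext^1(F_2,F_1)$ for which both summands are isotropic. By
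Lemma \ref{lem:dcrit} (2) and the Thom--Sebastiani theorem, we get
$\sigma^*[\varphi]=[\varphi]\boxtimes[\varphi]$. Therefore \eqref{eq:PT} gives
\[
Z=\DD Z\cdot Z^\times,\qquad
Z^\times:=\sum_np^n\pi_![\varphi|_{P_n\cap P^\times}].
\]

An integral compact curve in $Y$ disjoint from the zero section trivializes
$K_X$, so it lifts to $\widetilde X$. Hence $Z^\times$ involves only classes in
$2\NSf(X)$, and $(\log Z^\times)_\beta=0$. Thus
$(\log Z)_\beta=\DD(\log Z)_\beta$. Since $\Delta$ is invariant under
$u\mapsto u^{-1}$, the proposition follows.
\end{proof}

\end{document}
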